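# Using mirrored random boundary conditions to certify magnetic disorder in 2D quantum spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large number of quasi-degenerate ground states under random twisted boundary conditions has been proposed, on numerical grounds, as a signature of quantum disorder. Here we modify this method so that its conclusion can be proved. We join a cluster to its mirror image along two seams and twist one of them. For arbitrary frustration, the antiperiodic energy then bounds the energy needed to remove the magnetic correlations between the seams, at all wave vectors at once. This gives explicit inequalities between the fraction of quasi-degenerate twists, the level spacing and the order parameter, valid at every size. In the converse direction, we prove without assuming a gap that the twist dependence vanishes in large lattices whenever the longitudinal structure factor is sublinear at small momentum. Both results apply to the spin-1/2 XY antiferromagnet in the anisotropic triangular lattice at every anisotropy.

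## I. Introduction

Frustrated antiferromagnets (AF) in two dimensions can remain magnetically disordered at zero temperature, and some are expected to form spin liquids (SL) [1]. Establishing this for a given Hamiltonian is hard, because exact calculations reach only small clusters. A standard test case is the spin-1/2 XY model in the spatially anisotropic triangular lattice (SATL). Tensor networks, modified spin-wave theory and exact diagonalization (ED) have led to different phase diagrams for it [2–4].

Yuste, Moreno-Cardoner and Sanpera [5] proposed to diagonalize a cluster with random boundary twists and to count those whose energy lies within 1% of the lowest. They read a large count as a sign of disorder, and found two such regions in the SATL. The method was later applied to other triangular models [6]. Its support is numerical: no inequality connects the count to magnetic order.

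Sensitivity to a twist has been used as a probe since the work of Kohn [7] and of Edwards and Thouless [8]. Rigorous results exist in both directions, under strong hypotheses. Hastings [9] and Watanabe [10] obtained insensitivity from a spectral gap. Tomboulis and Yaffe [11], for gauge theories, and Kanazawa [12], for classical spins, showed that insensitivity forces correlations to decay. Their proofs use reflection positivity throughout the lattice. For quantum spins this tool needs mirror lines that avoid the sites [13,14]. It continues to give exact constraints on the square-lattice $J_1$–$J_2$ model [15], but the SATL has no such line.

Here we build the reflection into the boundary conditions and leave the bulk arbitrary. Our results are the following. Firstly, the 1% window of Ref. [5] accepts every twist in large lattices, whatever the phase, so it has to be replaced. Secondly, in the mirrored geometry the twist energy bounds the long-distance magnetic correlations (Theorem 1 and its corollaries). To our knowledge this is the first inequality of the Tomboulis–Yaffe type for quantum magnets with arbitrary frustration. Thirdly, the twist energy is bounded by the Lieb–Robinson velocity times the slope of the longitudinal structure factor (Theorem 2). This extends twist insensitivity to gapless states. No simulations are used.

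Section II recalls the model and the original criterion. Section III describes the mirrored boundary conditions. Section IV contains the results and their proofs, and Section V our conclusions.

## II. The XY model in the SATL under a twist

The Hamiltonian is

$$
H=\sum_{\langle i,j\rangle}t_{ij}\,(S^x_iS^x_j+S^y_iS^y_j), \tag{1}
$$

with $t_{ij}=t_1>0$ along the horizontal chains and $t_{ij}=t_2>0$ between them. Classically the order is a spiral for $t_2<2t_1$ and of Néel type beyond. The SL candidates of Ref. [5] lie near $t_2/t_1=0.6$ and $1.5$. A twist multiplies the terms $S_i^+S_j^-$ that cross a boundary by a phase. All states, energies and traces below refer to the sector of zero total $S^z$.

Consider an ordinary $L\times L$ torus with $L$ even and $N=L^2$. Let $E_{\min}$ be the lowest energy over both twists. Shift the optimal twists by $\delta_1,\delta_2\in[-\pi,\pi]$ and spread the shifts uniformly. The three types of bonds acquire phases $\delta_1/L$, $\delta_2/L$ and $(\delta_2-\delta_1)/L$.

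Use the optimal ground state as a trial state, as in the usual kinetic-energy bound on the stiffness [16]. The linear terms vanish by optimality, and a bond has norm $t_{ij}/2$. Taylor's formula gives

$$
E-E_{\min}\le\tfrac14\left[t_1\delta_1^2+t_2\delta_2^2+t_2(\delta_2-\delta_1)^2\right]\le\tfrac{\pi^2}{4}(t_1+5t_2).
$$

A product of singlets gives $E_{\min}\le-N\max(t_1,t_2)/4$. Hence

$$
\frac{E-E_{\min}}{|E_{\min}|}\le\frac{6\pi^2}{N}. \tag{2}
$$

For $L\ge78$ every twist passes the 1% test, at every anisotropy. We therefore work with absolute energy windows.

## III. Method: random twists on a mirrored cluster

Take a cluster $A$ of $W\ge2$ chains with $L$ spins each, Hilbert space $\mathcal H$ and Hamiltonian $H_A$. It is open across the chains. Along them it may carry any boundary condition, including a random twist. We label the two outer chains 1 and 2.

We add a second copy and work in $\mathcal H\otimes\mathcal H$. A bar denotes complex conjugation in the $S^z$ basis, and $\operatorname{Re}X=(X+X^\dagger)/2$. The spins of the copy are

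$$
\tilde S^{\mp}=1\otimes S^{\pm},\qquad \tilde S^z=-1\otimes S^z .
$$

In these variables $1\otimes\bar H_A$ is again the model (1), with the same twist along the chains. We join each outer chain to its image with a coupling $J>0$:

$$
H(\theta)=H_A\otimes1+1\otimes\bar H_A-J\sum_{j=1}^L\operatorname{Re}\left(e^{i\theta}S^+_{1j}\tilde S^-_{1j}+S^+_{2j}\tilde S^-_{2j}\right). \tag{3}
$$

This is a torus of $M=2W$ chains in which two layers of diagonal bonds have been replaced by rungs. We call these layers the seams. Rotating the copy by $\pi$ about $z$ makes them antiferromagnetic.

Let $E(\theta)$ be the ground state energy and $F(\theta)$ the free energy at inverse temperature $\beta$. Set $\delta E(\theta)=E(\theta)-E(0)$. We draw $\theta$ uniformly from $[-\pi,\pi]$ and call $N_c(\epsilon)$ the probability that $\delta E(\theta)\le\epsilon$.

Order is measured between the two seams, half way around the torus:

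$$
\hat K_{ij}=\tfrac12\left(S^+_{1i}\tilde S^-_{2j}+\tilde S^+_{1i}S^-_{2j}\right),\qquad
K(\rho)=\frac1L\left\|\big(\operatorname{Tr}\rho\hat K_{ij}\big)_{i,j}\right\|_1 . \tag{4}
$$

Here $\|\cdot\|_1$ is the trace norm of an $L\times L$ matrix. For a spiral with in-plane moment $m$ on the seams, $K=m^2$ whatever its wave vector or chirality. For correlations invariant along the chains, $K$ is the sum of the moduli of their Fourier coefficients. No ordering vector has to be guessed.

For a complex $L\times L$ matrix $\Lambda$, with operator norm $\|\Lambda\|$, define the probe

$$
V(\Lambda)=\frac1L\operatorname{Re}\sum_{ij}\Lambda_{ij}\hat K_{ij}.
$$

Duality of the two norms gives

$$
\max_{\|\Lambda\|\le\lambda}\operatorname{Tr}\rho V(\Lambda)=\lambda K(\rho). \tag{5}
$$

We write $\mathcal F(\Lambda)$ for the free energy of the *untwisted* Hamiltonian $H(0)+V(\Lambda)$.

Our tool is the Schwarz inequality of reflection positivity [13,14]. Lieb and Schupp [17] used such positivity for spin systems made of two mirror halves. We include the proof because we need it in a fixed sector.

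**Lemma.** *Let $H_A$ conserve $S^z$, and let the operators $X_m,Y_m$ on $\mathcal H$ raise $S^z$ by one. Let $F[X,Y]$ be the free energy of*

$$
H[X,Y]=H_A\otimes1+1\otimes\bar H_A-J\sum_m\operatorname{Re}(X_m\otimes\bar Y_m).
$$

*Then $F[X,Y]\ge\frac12\left(F[X,X]+F[Y,Y]\right)$.*

*Proof.* The projector on zero total $S^z$ is $\sum_q\Pi_q\otimes\Pi_q$, where $\Pi_q$ projects $\mathcal H$ on $S^z=q$. Expand the partition function in its Dyson series in $J$, which converges absolutely. Every trace factorizes, and

$$
Z[X,Y]=\sum_{q,p}(J/2)^p\sum_{m_k,\#_k}\int d\tau\;v_X\,\overline{v_Y},
$$

$$
v_X=\operatorname{Tr}\left(\Pi_q e^{-\tau_0H_A}X^{\#_1}_{m_1}e^{-\tau_1H_A}\cdots X^{\#_p}_{m_p}e^{-\tau_pH_A}\right).
$$

Here $X^\#$ is $X$ or $X^\dagger$, and the $\tau_k\ge0$ add up to $\beta$. The weights are positive, so $Z[X,Y]^2\le Z[X,X]\,Z[Y,Y]$. ∎

## IV. Results and discussion

We first show what a small twist energy certifies. Neither the lattice nor the form of the couplings inside $A$ plays any role here.

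**Theorem 1.** *For any $S^z$-conserving $H_A$, any $\theta$ and $\Lambda$, and any $0<\beta\le\infty$,*

$$
F(\theta)\ge\frac{\mathcal F(e^{i\theta}\Lambda)+\mathcal F(-\Lambda)}{2}-\frac{\|\Lambda\|^2}{8JL}. \tag{6}
$$

The case $\Lambda=0$ is the familiar consequence of reflection positivity, $F(\theta)\ge F(0)$. The new step is to mix the two seams by a hyperbolic rotation before applying the lemma.

*Proof.* Take a singular value decomposition $\Lambda_{ij}=\sum_m\lambda_mU_{im}\overline{U'_{jm}}$, with $U,U'$ unitary. Define on $\mathcal H$

$$
a_m=\sum_iU_{im}S^+_{1i},\qquad b_m=\sum_jU'_{jm}S^+_{2j}.
$$

By unitarity, the seam term in Eq. (3) equals $-J\sum_m\operatorname{Re}(e^{i\theta}a_m\otimes\bar a_m+b_m\otimes\bar b_m)$. Also,

$$
V(e^{i\theta}\Lambda)=\frac1{2L}\sum_m\lambda_m\operatorname{Re}\left(e^{i\theta}a_m\otimes\bar b_m+e^{-i\theta}b_m\otimes\bar a_m\right). \tag{7}
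$$

Since $\{S^+,S^-\}=1$, we have $\sum_m\{a_m,a_m^\dagger\}=\sum_m\{b_m,b_m^\dagger\}=L$.

For any operators $x,y$, put $z=x\otimes1\mp(1\otimes\bar y)^\dagger$. The inequality $\{z,z^\dagger\}\ge0$ reads

$$
\pm\operatorname{Re}(x\otimes\bar y)\le\tfrac14\left(\{x,x^\dagger\}\otimes1+1\otimes\overline{\{y,y^\dagger\}}\right). \tag{8}
$$

In particular, Eq. (7) gives $\|V(\Lambda)\|\le\|\Lambda\|/2$.

Choose $\alpha_m\ge0$ with $J\sinh2\alpha_m=\lambda_m/2L$. Dropping the index $m$, write $c=\cosh\alpha$, $s=\sinh\alpha$, and

$$
\begin{aligned}
X_1&=e^{i\theta}c\,a-s\,b, &\qquad Y_1&=c\,a+s\,b,\\
X_2&=c\,b-e^{i\theta}s\,a, &\qquad Y_2&=c\,b+s\,a .
\end{aligned}
$$

Using $c^2-s^2=1$, we find

$$
\begin{aligned}
\sum_{k=1,2}X_k\otimes\bar Y_k&=e^{i\theta}a\otimes\bar a+b\otimes\bar b,\\
\sum_{k=1,2}X_k\otimes\bar X_k&=\cosh2\alpha\,(a\otimes\bar a+b\otimes\bar b)-\sinh2\alpha\,(e^{i\theta}a\otimes\bar b+e^{-i\theta}b\otimes\bar a),\\
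\sum_{k=1,2}Y_k\otimes\bar Y_k&=\cosh2\alpha\,(a\otimes\bar a+b\otimes\bar b)+\sinh2\alpha\,(a\otimes\bar b+b\otimes\bar a).
\end{aligned}
$$

Summing over $m$ gives $H[X,Y]=H(\theta)$ and

$$
H[X,X]=H(0)+V(e^{i\theta}\Lambda)-P,\qquad H[Y,Y]=H(0)+V(-\Lambda)-P,
$$

where

$$
P=J\sum_m(\cosh2\alpha_m-1)\operatorname{Re}(a_m\otimes\bar a_m+b_m\otimes\bar b_m).
$$

Now $0\le\cosh2\alpha_m-1\le\frac12\sinh^22\alpha_m\le\|\Lambda\|^2/(8J^2L^2)$. Equation (8) therefore yields $P\le\|\Lambda\|^2/(8JL)$. The lemma and the monotonicity of the free energy in the Hamiltonian prove Eq. (6). The case $\beta=\infty$ follows as a limit. ∎

The first consequence needs no information on the spectrum.

**Corollary 1.** *With the minimum taken over density matrices,*

$$
E(\pi)\ge\min_\rho\left[\operatorname{Tr}\rho H(0)+2JL\,K(\rho)^2\right]. \tag{9}
$$

*In particular, the untwisted system has a state with excess energy at most $\delta E(\pi)$ and $K^2\le\delta E(\pi)/(2JL)$.*

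*Proof.* At $\theta=\pi$ the two free energies in Eq. (6) coincide. Setting $\beta=\infty$ and renaming $-\Lambda$ as $\Lambda$,

$$
E(\pi)\ge\sup_\Lambda\min_\rho\left\{\operatorname{Tr}\rho\,[H(0)+V(\Lambda)]-\frac{\|\Lambda\|^2}{8JL}\right\}.
$$

The expression is continuous, concave in $\Lambda$ and affine in $\rho$, and $\rho$ ranges over a compact convex set. The minimax theorem [18] allows the two optimizations to be exchanged. By Eq. (5), the optimization over $\Lambda$ gives $\max_\lambda[\lambda K-\lambda^2/(8JL)]=2JLK^2$. ∎

The twist $\pi$ is controlled by the random sample. For the model (1), use the ground state at $\theta$ as a trial state at $\theta\pm\vartheta$, spreading the extra phase over the $M$ layers of bonds. The linear terms cancel in the sum, so

$$
\delta E(\theta+\vartheta)+\delta E(\theta-\vartheta)\le2\delta E(\theta)+C\vartheta^2L/M,
$$

where $C$ depends only on the couplings. We have $\delta E\ge0$, and some accepted twist lies within $\pi(1-N_c)$ of $\pi$. Hence

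$$
\delta E(\pi)\le2\epsilon+C\pi^2\,[1-N_c(\epsilon)]^2\,L/M. \tag{10}
$$

Suppose that, at bounded aspect ratio, $N_c(\epsilon)\to1$ for every $\epsilon>0$. Then Eqs. (9) and (10) show that the order between the seams can be removed at a *total* energy cost that tends to zero.

The next corollary bounds the order in the ground state or Gibbs state itself.

**Corollary 2.** *(a) Suppose $H(0)$ has a unique ground state, with order parameter $K_0$ and distance $\gamma$ to the next level in the sector. Put $\Gamma^{-1}=\gamma^{-1}+(2JL)^{-1}$. Then*

$$
\delta E(\theta)\ge\Gamma K_0^2\sin^2\frac\theta2 . \tag{11}
$$

*Consequently, for $\epsilon<\Gamma K_0^2$,*

$$
N_c(\epsilon)\le\frac2\pi\arcsin\sqrt{\frac{\epsilon}{\Gamma K_0^2}}. \tag{12}
$$

*(b) For any $H_A$ as in Theorem 1, the order parameter $K_\beta$ of the Gibbs state of $H(0)$ satisfies*

$$
F(\theta)-F(0)\ge\frac{2K_\beta^2\sin^2(\theta/2)}{\beta+(JL)^{-1}}. \tag{13}
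$$

*Proof.* In both cases we claim that

$$
\mathcal F(\Lambda)\ge F(0)+\langle V(\Lambda)\rangle-\xi\|\Lambda\|^2,
$$

with the expectation taken in the unperturbed state.

In case (a), a unit vector with weight $p$ outside the ground state has excess energy at least $\gamma p$. Its expectation of $V$ differs from the ground state value by at most $2\|V\|\sqrt p\le\|\Lambda\|\sqrt p$. Minimizing over $p$ gives $\xi=1/(4\gamma)$.

In case (b), the second derivative of $\mathcal F(t\Lambda)$ in $t$ is $-\beta$ times a Duhamel variance of $V(\Lambda)$. That variance is at most $\|V\|^2\le\|\Lambda\|^2/4$, so $\xi=\beta/8$.

Insert the claim in Eq. (6). The linear terms add up to $\frac12\langle V((e^{i\theta}-1)\Lambda)\rangle$. By Eq. (5),

$$
F(\theta)-F(0)\ge\lambda K\left|\sin\frac\theta2\right|-\lambda^2\left(\xi+\frac1{8JL}\right)
$$

for all $\lambda\ge0$. Optimizing over $\lambda$ gives Eqs. (11) and (13). Solving Eq. (11) for $\theta$ gives Eq. (12). ∎

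Equation (12) is a proved form of the counting criterion of Ref. [5]. It shows that the window should be compared with the level spacing, as in the Thouless ratio [8]. For instance, if half of the twists lie within $\epsilon$ of $E(0)$, then $K_0^2\le2\epsilon/\Gamma$. When $\gamma$ is very small, as with two chiralities or several topological sectors, Eqs. (9) and (13) remain available.

The power of $K_0$ in Eq. (11) cannot be lowered. For $L=1$, $W=2$ and an XY bond $t\le J$ inside $A$, the system is a four-site ring. The Jordan–Wigner transformation gives

$$
\gamma=\sqrt{J^2+t^2},\qquad \delta E(\pi)=\gamma-J,\qquad K_0=\frac{Jt}{2\gamma^2}.
$$

For $t\ll J$ the two sides of Eq. (11) at $\theta=\pi$ are $t^2/2J$ and $t^2/6J$.

We also expect Eq. (9) to become tight in an ordered phase. This remark is heuristic and is not used below. With stiffness $\rho_s$, elastic theory gives $\delta E(\pi)=\rho_s\pi^2L/2M$. The same energy suffices to rotate the order by $\pm\pi/2$ across one half of the untwisted torus and back across the other. The equal mixture of these two states has $K=0$.

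We now turn to the converse question of which states pass the test. Consider a torus of $M$ rows with $L$ spins each, and $N=LM$. The Hamiltonian $H$ is a sum of bounded two-spin terms that conserve $S^z$, on bonds joining equal or adjacent rows. A ball of radius $\ell$ in the lattice contains $O(\ell^2)$ sites. We assume that $\theta=0$ minimizes $E(\theta)$. This holds for the mirrored torus by Theorem 1, and for the ordinary torus of Ref. [5] once the optimal twist is absorbed in $H$. Below, $C$ denotes constants that depend only on the couplings and the local geometry.

We use the Lieb–Robinson bound [19] in the following standard form [20]. There are $\mu,v>0$ such that an operator $O$ on a bond evolves into $O(t)=\sum_{\ell\ge1}O_\ell(t)$, with $O_\ell(t)$ supported within distance $\ell$ of the bond and

$$
\|O_\ell(t)\|\le C\|O\|\min\{1,e^{-\mu(\ell-v|t|)}\}. \tag{14}
$$

Let $\psi$ be any ground state at $\theta=0$, and let $q_y$ be the total $S^z$ of row $y$. For $k\in(2\pi/M)\mathbb Z$ with $|k|\le\pi$, define

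$$
S_z(k)=\frac1N\sum_{y,y'}\cos k(y-y')\,\big(\langle q_yq_{y'}\rangle-\langle q_y\rangle\langle q_{y'}\rangle\big).
$$

**Theorem 2.** *Suppose that $S_z(k)\le\sigma|k|+\eta$ for $0<|k|\le k_0$, where $\sigma,\eta\ge0$ and $k_0\le\pi$. Then, for all $|\theta|\le\pi$ and all integers $1\le R\le M/8$,*

$$
\delta E(\theta)\le\theta^2\frac LM\left[C_0\,v\,(\sigma+R\eta)+\frac{C}{Rk_0}+\frac{CR^{12}}{M}\right], \tag{15}
$$

*where $C_0$ is a universal constant.*

The trial state below uses time-filtered currents, an idea taken from Hastings [9]. In place of a gap, we use locality to compare a uniform twist with slowly varying gauge transformations.

*Proof. Step 1: the trial state.* Let $h_y$ collect the terms between rows $y$ and $y+1$. For a real profile $f$, let $H_f$ be $H$ with each $h_y$ replaced by $e^{if_yq_{y+1}}h_ye^{-if_yq_{y+1}}$. It is unitarily equivalent to $H$ with twist $\sum_yf_y$. Define

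$$
j_y=i[q_{y+1},h_y],\qquad j_f=\sum_yf_yj_y,\qquad \kappa_y=-\langle[q_{y+1},[q_{y+1},h_y]]\rangle.
$$

Put $T=R/4v$ and $w(t)=\frac12\operatorname{sgn}(t)(1-|t|/T)$. For any operator $X$, let $X^{\rm av}$ be the average of $X(t)$ over $[-T,T]$. Integration by parts gives

$$
\int_{-T}^Tw(t)\dot X(t)\,dt=X^{\rm av}-X. \tag{16}
$$

Set

$$
G_f=\int_{-T}^Tw(t)j_f(t)\,dt,\qquad e_f(a)=\langle e^{-iaG_f}H_{af}\,e^{iaG_f}\rangle .
$$

Equation (16) gives $i[H,G_f]=j_f^{\rm av}-j_f$. Therefore

$$
D[f]:=e_f''(0)=\sum_y\kappa_yf_y^2-i\langle[G_f,\,j_f+j_f^{\rm av}]\rangle. \tag{17}
$$

For the constant profile $f=1$ we have $e_1(a)\ge E(Ma)\ge E(0)=e_1(0)$, so $e_1'(0)=0$.

The third derivative of $e_1$ consists of up to threefold commutators of $G_1$ with sums of $O(N)$ bounded bond terms. By Eq. (14), $G_1$ is a sum, over bonds and radii $\ell$, of terms with norm at most $CR\min\{1,e^{-\mu(\ell-R/4)}\}$. For a given bond and radii $\ell_1,\ell_2,\ell_3$, at most $C(\ell_1+\ell_2+\ell_3)^6$ nested commutators are nonzero. Summing over the radii gives $|e_1'''(a)|\le CNR^{12}$ for all $a$. Taking $a=\theta/M$,

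$$
\delta E(\theta)\le\theta^2\frac LM\left[\frac{D[1]}{2N}+\frac{CR^{12}}M\right]. \tag{18}
$$

*Step 2: gauge profiles.* Let $f_y=\phi_{y+1}-\phi_y$ with $\phi$ periodic, and put $Q=\sum_y\phi_yq_y$. Then $H_{af}=e^{iaQ}He^{-iaQ}$ and $j_f=-\dot Q$, so $G_f=Q-Q^{\rm av}$. Thus $e_f(a)$ is the expectation of $H$ in the state

$$
e^{-iaQ}e^{iaG_f}\psi=\psi-iaQ^{\rm av}\psi+O(a^2).
$$

It follows that $D[f]=2\langle Q^{\rm av}(H-E(0))Q^{\rm av}\rangle$.

Write $D[f]=\sum_{y,y'}D_{yy'}f_yf_{y'}$ with a real symmetric matrix, and let $d(r)=\sum_yD_{y,y+r}$ for $r\in\mathbb Z_M$. Then $D[1]=\sum_rd(r)$. Adding the results for $\phi_y=\cos ky$ and $\phi_y=\sin ky$ gives

$$
(2-2\cos k)\sum_rd(r)\cos kr=I(k):=2\int_0^\infty\omega\left(\frac{\sin\omega T}{\omega T}\right)^2d\nu_k(\omega). \tag{19}
$$

Here $\nu_k$ is the sum of the spectral measures of $H-E(0)$ in the two vectors $(Q-\langle Q\rangle)\psi$. Its mass is $NS_z(k)$. Twice its first moment is the sum of the two double commutators $\langle[Q,[H,Q]]\rangle$, which is at most $CNk^2$. Since $\sin^2x\le\min(x,x^2)$ for $x\ge0$,

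$$
0\le I(k)\le\min\left\{\frac{2NS_z(k)}{T},\;CNk^2\right\}. \tag{20}
$$

*Step 3: the uniform profile.* For $y\ne y'$, Eq. (17) expresses $D_{yy'}$ as an integral, of total weight at most $CR$, of commutators $[j_y(t),j_{y'}(t')]$ with $|t-t'|\le R/2v$. Equation (14) then gives

$$
\sum_{|r|>R}|d(r)|\le CNR^3e^{-\mu R/2}\le CN/R. \tag{21}
$$

Fix a smooth even function $g_*$, equal to $x^2/2$ on $[-2,2]$ and supported in $[-3,3]$. Define $g(r)=R^2g_*(r/R)$ on $\mathbb Z_M$, using representatives $|r|\le M/2$. Its second difference

$$
\chi(r)=g(r+1)-2g(r)+g(r-1)
$$

is bounded by a universal constant and equals 1 for $|r|\le R$.

Expand $g(r)=\sum_k\hat g_k\cos kr$. Both $g$ and its fourth difference are supported on $O(R)$ points, where they are $O(R^2)$ and $O(R^{-2})$ respectively. Summation by parts gives

$$
|\hat g_k|\le C_1\frac{R^3}{M}(1+R|k|)^{-4},
$$

with $C_1$ universal. By Eq. (19), $\sum_r\chi(r)d(r)=-\sum_k\hat g_kI(k)$. Together with Eq. (21), this yields

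$$
D[1]\le\sum_{k\ne0}|\hat g_k|\,I(k)+CN/R. \tag{22}
$$

For $|k|\le k_0$, use the first bound in Eq. (20). These terms sum to at most a universal constant times $N(R\sigma+R^2\eta)/T=4Nv(\sigma+R\eta)$. For $|k|>k_0$, the second bound gives a total of at most $CN/(Rk_0)$. Substitution in Eq. (18) proves Eq. (15). ∎

Let $M\to\infty$ at fixed aspect ratio, with $\eta\to0$, and then let $R\to\infty$. Only the term $C_0v\sigma$ survives in the bracket of Eq. (15). Hence, if $S_z(k)=o(|k|)$ uniformly in the size, $\max_\theta\delta E(\theta)\to0$ and $N_c(\epsilon)\to1$ for every $\epsilon>0$.

This covers every state whose connected $S^z$ correlations decay uniformly as $r^{-3-\alpha}$, with $0<\alpha<1$. Indeed, the total $S^z$ does not fluctuate, so $\cos k(y-y')$ may be replaced by $\cos k(y-y')-1$ in $S_z(k)$. This gives $S_z(k)=O(|k|^{1+\alpha})$. The condition is also expected to hold in Dirac SL. A link between small density fluctuations and insulating behavior is familiar from the theory of polarization [7,21], and Eq. (15) makes it a bound on the twist energy.

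The proof covers gapped phases with degenerate ground states as well. Suppose each level of $H$ lies either within $\delta$ of $E(0)$ or at least $\gamma$ above it. Then Eq. (19) gives $I(k)\le C\delta N^2+CNk^2/(\gamma R)^2$, and Eq. (22) gives

$$
\frac{D[1]}N\le C\left[\delta NR^2+(\gamma R)^{-2}+R^{-1}\right].
$$

So $\delta E\to0$ if $\delta N\to0$ at fixed $\gamma$. The gap is needed only at $\theta=0$.

## V. Conclusions

On a mirrored cluster, the random-twist test has guarantees in both directions. If twists are quasi-degenerate, the order between the seams can be removed at a small total energy cost. If they are quasi-degenerate on the scale of the level spacing, that order is already weak in the ground state. These bounds hold with explicit constants at every size and for arbitrary frustration. Conversely, a gap or a sublinear longitudinal structure factor makes all twists quasi-degenerate in large lattices.

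The results have limits. Theorem 1 requires doubling the cluster and is not proved for the ordinary torus. It controls correlations between the seams, whereas Refs. [11,12] obtain decay at all distances under their stronger hypotheses. The test does not distinguish a SL from a valence-bond crystal. Finally, we have not determined the phase diagram of the SATL, and whether the regions near $t_2/t_1=0.6$ and $1.5$ are spin liquids is not decided here. Our results give a proved necessary condition: if the mirrored system is gapped there in the above sense, its absolute twist energy $\delta E(\pi)$ must tend to zero with increasing size.
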